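\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}

\title{A short proof of the symmetry of two-phase heat conductors\\
with a stationary isothermic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heat conductor in $\R^N$, $N\ge2$, is made of a core and a shell and is heated from outside. Sakaguchi proved that, if a surface in the shell near the boundary is isothermic at all times, then the core and the conductor are concentric balls. We give a short, self-contained proof, for both the initial-boundary value problem and the Cauchy problem. It rests on exponential barriers for the Laplace transform of the temperature, a Gaussian integral, and a comparison of volumes. Heat kernel bounds, parabolic barriers and Aleksandrov's sphere theorem are not needed.
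\end{abstract}

\section{Introduction}

Throughout, $N\ge2$ and $\Omega\subset\R^N$ is a bounded domain of class $C^2$. The core $D$ is a nonempty open set of class $C^2$, with finitely many components, such that $\overline D\subset\Omega$ and the shell $S=\Omega\setminus\overline D$ is connected. The conductivity $\sigma$ takes the positive constant values $\sigma_c$ in $D$, $\sigma_s$ in $\Omega\setminus D$ and $\sigma_m$ in $\Omega^c=\R^N\setminus\Omega$, where $\sigma_c\ne\sigma_s$. The temperature $u$ is the bounded solution of the initial-boundary value problem
\begin{equation}\label{ibvp}
u_t=\dv(\sigma\nabla u)\ \text{ in }\Omega\times(0,\infty),\qquad
u=1\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=0,
\end{equation}
or of the Cauchy problem
\begin{equation}\label{cauchy}
u_t=\dv(\sigma\nabla u)\ \text{ in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\chi_{\Omega^c},
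\end{equation}
where $\chi$ denotes a characteristic function. Let $G$ be a domain, with no regularity assumed, such that
\begin{equation}\label{near}
\overline D\subset G,\qquad \overline G\subset\Omega,\qquad
\dist(x,\partial\Omega)\le\dist(x,\overline D)\ \text{ for }x\in\partial G,
\end{equation}
and let $\Gamma$ be a connected component of $\partial G$ with
\begin{equation}\label{nearest}
\dist(\Gamma,\partial\Omega)=\dist(\partial G,\partial\Omega).
\end{equation}
One calls $\Gamma$ a \emph{stationary isothermic surface} if, for some function $a$,
\begin{equation}\label{stat}
u(x,t)=a(t)\quad\text{for all }x\in\Gamma,\ t>0.
\end{equation}
Our aim is a simple proof of the next two theorems.

\begin{theorem}\label{thm1}
If the solution of \eqref{ibvp} satisfies \eqref{stat}, then $D$ and $\Omega$ are concentric balls.
\end{theorem}

\begin{theorem}\label{thm2}
If the solution of \eqref{cauchy} satisfies \eqref{stat}, then $D$ and $\Omega$ are concentric balls.
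\end{theorem}

Some component of $\partial G$ always satisfies \eqref{nearest}, so both theorems apply when all of $\partial G$ is stationary. Theorem \ref{thm1} is the main theorem of Sakaguchi \cite{S1}. That paper also proves Theorem \ref{thm2} for $N\ge3$, provided that $\sigma_m=\sigma_s$ or that all of $\partial G$ is stationary. The case $N=2$ was added in \cite{S2}, and the proviso was removed by Cavallina, Magnanini and Sakaguchi \cite[Theorem 1.3]{CMS}. The one-phase results go back to Magnanini and Sakaguchi \cite{MS1,MS2}.

The proof in \cite{S1} has two parts: one shows that $\Gamma$ is a sphere, and then that $D$ is a ball. Cavallina and Poggesi \cite{CP} replaced the second part, a case analysis with Hopf's lemma, by a direct argument in the weak formulation. Our Lemma \ref{core} is a version of their argument. For the first and longer part, \cite{S2,CMS,CP} all rely on \cite[Section 2]{S1}. It uses Aronson's Gaussian bounds, parabolic sub- and supersolutions, an asymptotic formula for the areas of level sets of the distance, and two balance laws. It shows that $\Gamma$ is analytic, and it is followed by an appeal to Aleksandrov's sphere theorem \cite{A}.

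It is this first part that we simplify. We truncate the distance to $\partial\Omega$ so that it is constant near the core. Its exponentials are then barriers in the whole conductor, and the core plays no role in the estimates (Lemma \ref{layer}). They give one asymptotic formula that holds for every ball in $\Omega$, however it touches $\partial\Omega$ (Lemma \ref{laplace}). This formula and a separation property yield a curvature equation on a component of $\partial\Omega$ (Lemma \ref{parallel}). The equation is solved by the concavity of the geometric mean (Lemma \ref{sphere}).

Several ideas in these steps are borrowed. Exponential barriers for the Laplace transform go back to Varadhan \cite{V}, and finer ones were used for two-phase conductors in \cite{CMS}. Averaging the transform over a touching sphere is the method of \cite{MS1}. Theorem 2.3 there is Lemma \ref{laplace} for one phase and a single nondegenerate contact; see also \cite{BMM}. Lemma \ref{sphere} is a special case of Aleksandrov's theorem, and its proof adapts the method of Montiel and Ros \cite{MR}, which is based on the volume estimate of Heintze and Karcher \cite{HK}. Besides textbook facts on linear equations, the distance function and closed hypersurfaces, we use only the \emph{unicoherence} of $\R^N$ \cite[\S57]{K}: if two closed connected sets cover $\R^N$, then their intersection is connected.

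Section \ref{sec2} shows that $\Gamma$ is a sphere, for both problems at once. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections \ref{sec3} and \ref{sec4}.

\section{Preliminaries for both problems}\label{sec2}

We assume \eqref{stat} and rescale time so that $\sigma_s=1$. Put
\[
n=N-1,\qquad d(x)=\dist(x,\partial\Omega),\qquad R=\dist(\Gamma,\partial\Omega)>0 .
\]
Let $\nu$ be the outward unit normal of $\partial\Omega$, and let $\kappa_1,\dots,\kappa_n$ be its principal curvatures, taken positive for a ball. Set $X=\Omega$ and $\theta=1$ for problem \eqref{ibvp}, and set $X=\R^N$ and $\theta=\sqrt{\sigma_m}/(1+\sqrt{\sigma_m})$ for problem \eqref{cauchy}. For $\lambda>0$ define
\[
w_\lambda(x)=\lambda^2\int_0^\infty e^{-\lambda^2t}u(x,t)\,dt .
\]
This function is continuous on $\overline X$, takes values in $[0,1]$, and is constant on $\Gamma$. Moreover $1-w_\lambda\in H^1_0(X)$ and, in the weak sense,
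\begin{equation}\label{res}
L_\lambda w_\lambda:=w_\lambda-\lambda^{-2}\dv(\sigma\nabla w_\lambda)=\chi_{\Omega^c}\quad\text{in }X.
\end{equation}
Equivalently, $1-w_\lambda=\lambda^2(\lambda^2+\mathcal A)^{-1}\chi_\Omega$, where $\mathcal A=-\dv(\sigma\nabla\,\cdot\,)$ is the nonnegative self-adjoint operator in $L^2(X)$ with form domain $H^1_0(X)$. As $\mathcal A$ is injective, the spectral theorem gives
\begin{equation}\label{small}
1-w_\lambda\to0\ \text{ in }L^2(X)\quad\text{as }\lambda\to0.
\end{equation}

We first study the opposite limit $\lambda\to\infty$. The signed distance $d^*$ to $\partial\Omega$, positive in $\Omega$, is $C^2$ near $\partial\Omega$ \cite[Section 14.6]{GT}. Take $\delta>0$ so small that $d^*$ is $C^2$ in $\{|d^*|<2\delta\}$ and this set misses $\overline D$. Let $h$ be a smooth odd function with $0\le h'\le1$, with $h(s)=s$ near $0$, and with $h'(s)=0$ for $|s|\ge\delta$. Put $\rho=h(d^*)$. Then $\rho\in C^2(\R^N)$ has the sign of $d^*$, satisfies $|\nabla\rho|\le1$, has bounded Laplacian, and is constant near $\overline D$.

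\begin{lemma}\label{layer}
There is a constant $C$ such that, for all large $\lambda$,
\[
w_\lambda\le e^{-\lambda\rho/2}\quad\text{and}\quad
|w_\lambda-\theta e^{-\lambda\rho}|\le C/\lambda\qquad\text{in }\overline\Omega .
\]
\end{lemma}

\begin{proof}
Since $\sigma\nabla\rho=\nabla\rho$ in $\Omega$, for every $\mu>0$ we have
\[
L_\lambda e^{-\mu\lambda\rho}=\bigl(1-\mu^2|\nabla\rho|^2+\mu\lambda^{-1}\Delta\rho\bigr)e^{-\mu\lambda\rho}\quad\text{in }\Omega .
\]
For $\mu=1/2$ and large $\lambda$ this is nonnegative, and the maximum principle gives the first inequality. For $\mu=1$ it is uniformly $O(1/\lambda)$, because $|\nabla\rho|=1$ wherever $|\rho|$ is small. Thus $\varphi=\theta e^{-\lambda\rho}$ satisfies $|L_\lambda(w_\lambda-\varphi)|\le C/\lambda$ in $\Omega$. For problem \eqref{ibvp} we have $w_\lambda=\varphi$ on $\partial\Omega$. Since $L_\lambda1=1$, comparison with the constants $\pm C/\lambda$ gives the second inequality.

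For problem \eqref{cauchy}, extend $\varphi$ to $\Omega^c$ by $1-(1-\theta)e^{\lambda\rho/\sqrt{\sigma_m}}$. The same computation gives $L_\lambda\varphi=1+O(1/\lambda)$ outside $\overline\Omega$. Both $\varphi$ and $\sigma\nabla\varphi$ are continuous across $\partial\Omega$, the latter because $\theta=(1-\theta)\sqrt{\sigma_m}$. Hence the bounded function $w_\lambda-\varphi$ satisfies $|L_\lambda(w_\lambda-\varphi)|\le C/\lambda$ weakly in $\R^N$, and the same comparison applies.
\end{proof}

For $y\in\partial\Omega$ define
\[
g(y)=\theta\,(2\pi)^{n/2}\prod_{j=1}^n\Bigl(\frac1R-\kappa_j(y)\Bigr)^{-1/2}\quad\text{if }\max_j\kappa_j(y)<\frac1R,
\]
and $g(y)=\infty$ otherwise. The function $g:\partial\Omega\to(0,\infty]$ is continuous, so it has a positive lower bound. Write $T(p)=\partial B_R(p)\cap\partial\Omega$, where $B_R(p)$ is the open ball with center $p$ and radius $R$.

\begin{lemma}\label{laplace}
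If $B_R(p)\subset\Omega$, then
\[
\lim_{\lambda\to\infty}\lambda^{n/2}\int_{\partial B_R(p)}w_\lambda\,dS=\sum_{y\in T(p)}g(y)\ \in[0,\infty].
\]
\end{lemma}

\begin{proof}
Let $y\in T(p)$. Write a small cap of $\partial B_R(p)$ around $y$ as a graph $z(\xi)$, $|\xi|<\varepsilon$, over the tangent plane, with axes along the principal directions of $\partial\Omega$ at $y$. The area element $J(\xi)$ is bounded and continuous, and $J(0)=1$. Taylor's formula gives
\[
\rho(z(\xi))=Q(\xi)+o(|\xi|^2),\qquad Q(\xi)=\frac12\sum_{j=1}^n\Bigl(\frac1R-\kappa_j(y)\Bigr)\xi_j^2 .
\]
After a change of scale, the contribution of the cap is
\[
\int_{|\xi|<\varepsilon\sqrt\lambda}w_\lambda\bigl(z(\xi/\sqrt\lambda)\bigr)\,J(\xi/\sqrt\lambda)\,d\xi .
\]
By Lemma \ref{layer} the integrand tends pointwise to $\theta e^{-Q}$, whose integral over $\R^n$ is $g(y)$. Fatou's lemma, applied to any finite family of disjoint caps, shows that the lower limit is at least $\sum g(y)$. This settles the case of an infinite sum.

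If the sum is finite, then $T(p)$ is finite and each $Q$ is positive definite. For small $\varepsilon$ we have $\rho(z(\xi))\ge Q(\xi)/2$ on each cap. By Lemma \ref{layer} the integrand is then dominated by $Ce^{-Q/4}$, so the contribution of the cap tends to $g(y)$. The rest of the sphere is a compact subset of $\Omega$, on which $w_\lambda$ is exponentially small.
\end{proof}

For $y\in\partial\Omega$ put $\Psi_s(y)=y-s\nu(y)$. The map $\Psi_s$ is $C^1$, and its differential has the eigenvalues $1-s\kappa_j$.

\begin{lemma}\label{parallel}
There is a component $\gamma$ of $\partial\Omega$ such that:
\begin{enumerate}
\item[\rm(1)] $\Psi_R$ maps $\gamma$ onto $\Gamma$, and for $y\in\gamma$ and $p=\Psi_R(y)$ we have $B_R(p)\subset S$ and $T(p)=\{y\}$;
\item[\rm(2)] on $\gamma$, all the numbers $1-R\kappa_j$ are positive and their product is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
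Let $p\in\Gamma$. By \eqref{near}, $B_R(p)\subset S$, so $\Delta w_\lambda=\lambda^2w_\lambda$ in this ball. The spherical means of $w_\lambda$ about $p$ solve the radial form of this equation and are regular at the center. Hence the mean over $\partial B_R(p)$ is $w_\lambda(p)$ times a factor depending only on $N$, $\lambda$ and $R$. It is therefore the same for all $p\in\Gamma$, and Lemma \ref{laplace} gives $\ell\in[0,\infty]$ with
\begin{equation}\label{sum}
\sum_{y\in T(p)}g(y)=\ell\quad\text{for all }p\in\Gamma.
\end{equation}
Some $T(p)$ is nonempty by the definition of $R$. So $\ell>0$, every $T(p)$ is nonempty, and $d=R$ on $\Gamma$. Define the compact set
\[
\gamma=\bigcup_{p\in\Gamma}T(p)=\{y\in\partial\Omega:\dist(y,\Gamma)=R\},
\]
and note that $y\in T(p)$ implies $p=\Psi_R(y)$.

\emph{Step 1: if $y\in\gamma$, then every connected set that meets both $B_R(y)$ and $G$ meets $\Gamma$.}
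A segment from $G$ to $\partial\Omega$ crosses $\partial G$, so \eqref{nearest} gives $d\ge R$ on $\overline G$. Thus $B_R(y)$ lies in a component $O$ of $\R^N\setminus\overline G$. The set $\R^N\setminus O$ is connected, since it consists of the connected set $\overline G$ and of the other components, each of which has boundary points in $\overline G$. By unicoherence, $\partial O=\overline O\cap(\R^N\setminus O)$ is connected. It is contained in $\partial G$ and contains the point $\Psi_R(y)$ of $\Gamma$. Hence $\partial O\subset\Gamma$, which proves the claim.

\emph{Step 2: $\ell<\infty$, and $T(p)$ is a single point for every $p\in\Gamma$.}
Take $z_k\in G$ with $z_k\to p$, and let $y_k\in\partial\Omega$ be nearest to $z_k$. Along a subsequence, $y_k\to y\in T(p)$. For large $k$, by Step 1, the segment from $y_k$ to $z_k$ meets $\Gamma$ at a point $q_k\ne z_k$, and $|q_k-y_k|=d(q_k)=R$. So $B_R(q_k)$ is tangent from inside, at $y_k$, to the strictly larger ball $B_{d(z_k)}(z_k)\subset\Omega$. It follows that $T(q_k)=\{y_k\}$ and $\kappa_j(y_k)\le1/d(z_k)<1/R$. By \eqref{sum}, $\ell=g(y_k)<\infty$, and by continuity $g(y)=\ell$. Now \eqref{sum} leaves no room for a second point in $T(p)$.

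We have obtained (1) and also (2), because $g=\ell<\infty$ on $\gamma$. Moreover $\Psi_R:\gamma\to\Gamma$ is a continuous bijection of compact sets. It is thus a homeomorphism, and $\gamma$ is connected. To see that $\gamma$ is a component of $\partial\Omega$, one more step is needed.

\emph{Step 3: $\gamma$ is open in $\partial\Omega$.}
Let $y\in\gamma$ and $p=\Psi_R(y)$. By (2), $\Psi_R$ maps a small neighborhood of $y$ in $\partial\Omega$ diffeomorphically onto a $C^1$ hypersurface $M$. The inverse of $\Psi_R:\gamma\to\Gamma$ is continuous, so $\Gamma\cap W\subset M$ for a small open neighborhood $W$ of $p$. We choose $W$ so that the pair $(W,M\cap W)$ is diffeomorphic to a ball with its equatorial disc. If $\Gamma$ missed a point of $M\cap W$, then $W\setminus\Gamma$ would be connected. This set meets $B_R(y)$ and $G$, in contradiction with Step 1. Hence $\Psi_R(y')\in\Gamma$, and so $y'\in\gamma$, for all $y'\in\partial\Omega$ near $y$.
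\end{proof}

\begin{lemma}\label{sphere}
The sets $\gamma$ and $\Gamma$ are concentric spheres, and the open annulus $A$ between them is contained in $S$.
\end{lemma}

\begin{proof}
Let $y\in\gamma$ and $0\le s\le R$. By Lemma \ref{parallel}, $y$ is the only point of $\partial\Omega$ nearest to $\Psi_s(y)$, and $1-s\kappa_j(y)>0$. So $(y,s)\mapsto\Psi_s(y)$ is a $C^1$ embedding of $\gamma\times[0,R]$. The image $A$ of $\gamma\times(0,R)$ lies in $S$ and is bounded by $\gamma$ and $\Gamma$. The hypersurface $\Gamma$ is $C^2$, because its normal $\nu\circ\Psi_R^{-1}$ is $C^1$.

Let $\Sigma$ be the inner one of these two hypersurfaces, and let $E$ be the bounded domain it encloses. Denote by $\eta$ the outward unit normal of $E$ and by $k_j$ the principal curvatures of $\partial E=\Sigma$. Then $A$ is parametrized by $z+s\eta(z)$, where $z\in\Sigma$ and $0<s<R$, with Jacobian
\[
P(z,s)=\prod_{j=1}^n\bigl(1+sk_j(z)\bigr).
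\]
All the factors are positive for $0\le s\le R$. The map $z\mapsto z+R\eta(z)$ is $\Psi_R$ or its inverse, so $P(z,R)$ is a constant $b$ by Lemma \ref{parallel}(2). At a point of $\Sigma$ farthest from the origin all $k_j$ are positive. Hence $b>1$, and we can write $b=(1+R/r)^n$ with $r>0$.

Let $I_z\supset[0,R]$ be the interval of those $s$ for which all $1+sk_j(z)\ge0$. On $I_z$ the geometric mean $P(z,s)^{1/n}$ is concave in $s$, and it equals $1+s/r$ at $s=0$ and at $s=R$. Therefore
\begin{equation}\label{concave}
P^{1/n}\ge1+\frac sr\ \text{ for }s\in[0,R],\qquad
0\le P^{1/n}\le1+\frac sr\ \text{ for }s\in I_z,\ s\le0 .
\end{equation}
Every point of $E$ has the form $z+s\eta(z)$, where $z$ is a nearest point of $\Sigma$, $s<0$ and $s\in I_z$. The area formula and the second part of \eqref{concave} give
\[
N|E|\le N|\Sigma|\int_{-r}^0\Bigl(1+\frac sr\Bigr)^nds=r|\Sigma| ,
\]
where bars denote volume or area. Now apply the divergence theorem to the position vector in $A$ and in $E$. Using the last inequality and then the first part of \eqref{concave}, we get
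\begin{align*}
N|A|&=\int_\Sigma\bigl\{b\,(z\cdot\eta+R)-z\cdot\eta\bigr\}\,dS=(b-1)N|E|+bR|\Sigma|\\
&\le\bigl\{b(r+R)-r\bigr\}|\Sigma|=N\int_\Sigma\int_0^R\Bigl(1+\frac sr\Bigr)^nds\,dS
\le N\int_\Sigma\int_0^RP\,ds\,dS=N|A| .
\end{align*}
So equality holds throughout, and $P(z,s)=(1+s/r)^n$ on $\Sigma\times[0,R]$. Comparing these polynomials in $s$, we find that every $k_j$ equals $1/r$. Thus $z-r\eta(z)$ has zero differential and is constant on $\Sigma$. Hence $\Sigma$ is a sphere of radius $r$, and the outer hypersurface is the concentric sphere of radius $r+R$.
\end{proof}

From now on the common center of $\gamma$ and $\Gamma$ is the origin.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

The core is identified by the following lemma. The idea of comparing $\sigma_cU$ with a radial one-phase solution in the weak formulation comes from \cite{CP}.

\begin{lemma}\label{core}
Let $U\in H^1(\Omega)$ be a weak solution of $-\dv(\sigma\nabla U)=1$ in $\Omega$ that is radial in $A$. Then $D$ is a ball centered at the origin, and $U+|x|^2/(2N)$ is constant in $S$.
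\end{lemma}

\begin{proof}
Let $\Phi$ be the fundamental solution of the Laplacian. In $A$, the function $U$ has the form
\[
F(x)=-\frac{|x|^2}{2N}+c_1\Phi(x)+c_2 .
\]
By analyticity, $U=F$ in the connected set $S\setminus\{0\}$. If $0\in\overline S$, then $c_1=0$, because $\nabla U\in L^2(S)$. So $F$ is smooth near $\overline S$. Let $\eta$ be the outward unit normal of $D$. Integrating by parts over $S$ in the weak equation for $U$, we obtain
\begin{equation}\label{weak}
\int_D(\sigma_c\nabla U\cdot\nabla\psi-\psi)\,dx=\int_{\partial D}\psi\,\partial_\eta F\,dS
\qquad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation}
Taking $\psi=1$ near $\overline D$ gives $c_1\int_{\partial D}\partial_\eta\Phi\,dS=0$. So $c_1=0$ also if $0\in D$, and in every case $F$ is smooth near $\overline D$. By Green's formula, \eqref{weak} becomes
\[
\int_D\nabla(\sigma_cU-F)\cdot\nabla\psi\,dx=0 .
\]
By density we may take $\psi=\sigma_cU-F$ in $D$, so this function is constant on each component of $D$. Its trace on $\partial D$ is $(\sigma_c-1)F$, and $\sigma_c\ne1$. Thus $F$ is constant on each component of $\partial D$. As $F$ takes each value at no more than two radii, these components are spheres centered at the origin.

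The points just outside the largest of these spheres belong to $S$. Being connected, $S$ lies entirely outside that sphere. Since $\partial D\subset\overline S$, there is no other sphere, and $D$ is a ball centered at the origin. In particular $0\in D$, so $c_1=0$.
\end{proof}

Let $u$ solve \eqref{ibvp}. The function $w_\lambda$ is constant on $\gamma$ and on $\Gamma$, so it is radial in $A$ by uniqueness for the Dirichlet problem. By \eqref{res}, the function $v_\lambda=\lambda^{-2}(1-w_\lambda)\in H^1_0(\Omega)$ satisfies $-\dv(\sigma\nabla v_\lambda)=w_\lambda$. By \eqref{small}, as $\lambda\to0$ it converges in $H^1_0(\Omega)$ to the solution $U$ of $-\dv(\sigma\nabla U)=1$, which is therefore radial in $A$. Lemma \ref{core} shows that $D$ is a ball centered at the origin and that $U=c_2-|x|^2/(2N)$ in $S$. Since $U=0$ on $\partial\Omega$, the domain $\Omega$ is a ball with the same center. \qed

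\section{Proof of Theorem \ref{thm2}}\label{sec4}

Let $u$ solve \eqref{cauchy}, and let $Y$ be the component of $\R^N\setminus\Gamma$ that contains $\gamma$. The connected set $\Omega$ lies on one side of $\gamma$, so $Y\cap\Omega=A$. Hence $\sigma$ and $\chi_{\Omega^c}$ are radial in $Y$. As $w_\lambda$ is constant on $\partial Y=\Gamma$, uniqueness for \eqref{res} in $Y$ shows that $w_\lambda$ is radial in $Y$. Its profile in $A$ extends to a solution $f_\lambda$ of $f''+nf'/r=\lambda^2f$ on $(0,\infty)$. By analyticity and continuity,
\[
w_\lambda(x)=f_\lambda(|x|)\quad\text{for }x\in\overline S\setminus\{0\}.
\]

As in \cite{CMS}, we now use the limiting temperature on $\partial\Omega$. By Lemma \ref{layer}, as $\lambda\to\infty$, $w_\lambda$ tends to $\theta>0$ on $\partial\Omega$ and to $0$ in $S$. So for $y\in\partial\Omega\setminus\{0\}$ the sphere $\{|x|=|y|\}$ does not meet $S$. Since $S$ is connected and $y\in\overline S$, the number $|y|$ is the infimum or the supremum of $|x|$ over $S$. Consequently $\partial\Omega$ consists of one or two spheres centered at the origin.

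Let $B\supset\Omega$ be the ball bounded by the outer sphere, and let $b_\lambda$ be the constant value of $w_\lambda$ on $\partial B$. By \eqref{res}, the function $v_\lambda=\lambda^{-2}(b_\lambda-w_\lambda)\in H^1_0(B)$ satisfies
\[
-\dv(\sigma\nabla v_\lambda)=w_\lambda-\chi_{\Omega^c}\quad\text{in }B .
\]
By \eqref{small}, as $\lambda\to0$ it converges in $H^1_0(B)$ to a solution $U$ of $-\dv(\sigma\nabla U)=\chi_\Omega$ that is radial in $A$. By Lemma \ref{core}, $D$ is a ball centered at the origin. Then $0\in\Omega$, so $\Omega$ is not an annulus, and $\Omega=B$. \qed

\end{document}
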